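\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the Galateau--Mart\'inez bound]
{A short proof of the Galateau--Mart\'inez bound for the torsion on subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove, with a smaller constant, the bound of Galateau and Mart\'inez for the degrees of the maximal torsion cosets in a subvariety of an abelian variety. Serre's theorem on homotheties remains the arithmetic input, but the estimates for Hilbert functions and the double induction give way to an elementary descent of divisors along multiplication by a power of~$2$.
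\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\PP^n$ be an abelian variety of dimension $g\geq1$ over a number field~$K$. A {\it torsion coset} is a translate of an abelian subvariety by a torsion point. The conjecture of Manin and Mumford, first stated for curves, was settled in every dimension by Raynaud.

\begin{theorem}[Raynaud, \cite{Raynaud}]\label{thm:raynaud}
A subvariety $V$ of $A$ contains only finitely many maximal torsion cosets.
\end{theorem}

\noindent
These cosets are the irreducible components of the Zariski closure of the set $V_{\tors}$ of torsion points of~$V$. We write $V^j_{\tors}$ for the union of those of dimension~$j$. This article is about the degree of $V^j_{\tors}$.

\subsection{Uniform bounds for the torsion}

Bombieri and Zannier \cite{BZ} bounded the number of maximal torsion cosets in terms of $A$ and $\deg(V)$ alone, and Hrushovski \cite{Hrushovski} obtained a polynomial in $\deg(V)$ with a very large exponent. The sharp results use the following invariant.

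\begin{definition}
We denote by $\delta(V)$ the least positive integer $d$ for which some family of hypersurfaces of $A$ of degree at most $d$ has intersection~$V$.
\end{definition}

\noindent
For subvarieties of tori, Amoroso and Viada \cite{AV09} found the right dependence on the degree of the equations up to a logarithmic factor. Mart\'inez \cite{Martinez} removed this factor by joining their method to the one that Beukers and Smyth \cite{BS} had used for plane curves. The abelian case came next.

\begin{theorem}[Galateau--Mart\'inez, \cite{GM}, Theorems 1.10 and 4.5]\label{thm:GM}
For $0\leq j\leq\dim(V)$, one has $\deg(V^j_{\tors})\ll_A\delta(V)^{g-j}$. More precisely, if the embedding of $A$ is symmetric and projectively normal, and if $d=\dim(V)>0$, then
\[
\deg(V^j_{\tors})\leq\big(16^{g(c+1)}n\big)^{(g-j)d}\deg(A)\,\delta(V)^{g-j}.
\]
\end{theorem}

\noindent
Here $c$ is the integer attached to $A/K$ by Serre's theorem on homotheties (Theorem~\ref{thm:serre} below). The exponent $g-j$ cannot be lowered in general (\cite{GM}, \S4.5). The later articles \cite{Dill} and \cite{GM23} study the constant $c$ and quote Theorem~\ref{thm:GM}, of which we know no proof other than the original one.

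That proof has three parts. A study of the field of definition of an irreducible variety, with several $2$-adic cases, puts its torsion points on translates, conjugates and preimages of the variety. These are then interpolated by hypersurfaces, using the upper bound of Chardin \cite{Chardin} and the lower bound of Chardin and Philippon \cite{CP} for Hilbert functions. Finally, the interpolation is only efficient for components of varieties with equations of small degree, and the double induction of Amoroso and Viada is needed to get around this restriction.

\subsection{A proof by descent of divisors}

We prove the following statement, for any projective embedding of~$A$ over~$K$.

\begin{theorem}\label{thm:main}
Let $\kappa:=4^{(2c+1)g}$. For every subvariety $V$ of $A$ and $0\leq j\leq\dim(V)$,
\[
\deg(V^j_{\tors})\leq\kappa^{g-j}\deg(A)\,\delta(V)^{g-j}.
\]
\end{theorem}

\noindent
Since $\kappa<16^{g(c+1)}$, this contains Theorem~\ref{thm:GM}, explicit constant included. The two other bounds of \cite{GM} come out of the same argument.

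\begin{corollary}\label{cor:main}
A subvariety $V$ of $A$ has at most $\kappa^g\deg(A)\deg(V)^g$ maximal torsion cosets. An irreducible curve $C\subset A$ that is not a torsion coset has at most $\kappa\deg(C)^2$ torsion points.
\end{corollary}

Here is the main idea in the simplest situation. Put $k=2^c$, and suppose that $0$ lies on $V$ but on no translate of $V$ by a non-zero point of $A[k]$. Let $R$ be a finite set of non-zero points of odd order on~$V$. Take a divisor of least degree $\nu$ that contains $R$ and avoids~$0$. At a cost $O(\delta(V))$, we can enlarge it so that it contains $R+A[k]$ and still avoids~$0$. It then descends along $[k]$ to a divisor through $kR$, and its degree is divided by~$k^2$. But $kR$ is a Galois conjugate of~$R$. Hence $k^2\nu\leq\nu+O(\delta(V))$, so that $\nu=O(\delta(V))$ however large $R$ is.

This argument works directly on any irreducible subvariety of $V$, whatever its own equations or its field of definition. We therefore need no Hilbert function, and a single induction on the dimension suffices. Besides Serre's theorem, we use only B\'ezout's theorem and textbook facts on abelian varieties. In particular, Theorem~\ref{thm:raynaud} is reproved and not assumed.

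\medskip

\noindent
{\it Remark.} The contribution of this article is the descent of Lemma~\ref{lem:odd} and the shorter route that it opens; several other ingredients are borrowed. The use of homotheties goes back to Lang \cite{Lang} and Hindry \cite{Hindry}. The choice between multiplying by a power of $2$ and translating by a point of order $2$ is taken from \cite{BS,Martinez,GM}. Counting by successive cuts is the second of the two inductions of \cite{AV09}, and our Proposition~\ref{prop:key} plays the role of \cite{GM}, Proposition~4.4. The index $\omega$ below is a variant of the obstruction index of \cite{AD}, and the variety $X$ is related to the intersections of translates and conjugates in \cite{Martinez}, \S2.2.

\medskip

Section~2 collects the geometric tools. Section~3 constructs a divisor of small degree through the torsion points of an irreducible variety, and Section~4 deduces the bounds.

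\subsection*{Conventions}
The embedding of $A$ is given by a very ample line bundle $\LL$ defined over~$K$. A subvariety is any Zariski closed subset of $A(\bar K)$, and its degree is the sum of the degrees of its components. Divisors are effective divisors on $A_{\bar K}$, possibly zero, and inclusions refer to their supports. We write $[k]$ for multiplication by $k$ on $A$, and $G_K:=\Gal(\bar K/K)$. Recall that torsion points are dense in every closed subgroup of~$A$.

\section{Geometric tools}

\subsection{The level of a divisor}

We measure divisors in a way that is exactly invariant under translation.

\begin{definition}
A divisor $D$ has level $m$ if $\mathcal{O}(D)$ is algebraically equivalent to $\LL^{\otimes m}$. A subvariety is cut out in level $m$ if it is an intersection of divisors of level at most~$m$.
\end{definition}

\noindent
The level is additive, and it is preserved by translations and by~$G_K$. It can be raised at will by adding hyperplane sections, which may be chosen to avoid a given point. B\'ezout's theorem reads as follows: if $W$ is irreducible and is not contained in a divisor $D$ of level $m$, all components of $W\cap D$ have dimension $\dim(W)-1$, and
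\begin{equation}\label{eq:bezout}
\deg(W\cap D)\leq m\deg(W).
\end{equation}

\begin{lemma}\label{lem:cones}
A non-empty subvariety $V$ is cut out in level $\deg(V)$, and also in level $\delta(V)$.
\end{lemma}

\begin{proof}
Let $x\in A\setminus V$ and let $Y$ be a component of~$V$. The cone over $Y$ whose vertex is a general linear space of dimension $n-\dim(Y)-2$ is a hypersurface of $\PP^n$ of degree at most $\deg(Y)$ which avoids~$x$. Taking the union over all $Y$ gives the first assertion. The second follows by applying the first to the hypersurfaces in the definition of~$\delta(V)$.
\end{proof}

\subsection{Descent along an isogeny}

The next lemma is our only interpolation tool.

\begin{lemma}\label{lem:descent}
Let $k\geq1$ and $m\geq0$ be integers, and let $R\subset A$. If a divisor of level at most $k^2m$ contains $[k]^{-1}R$ and avoids $0$, then a divisor of level $m$ contains $R$ and avoids~$0$.
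\end{lemma}

\begin{proof}
Call the given divisor $D$; we may assume that its level is exactly~$k^2m$. Recall from \cite{Mumford}, \S8, that $[k]^*$ is multiplication by $k^2$ on the torsion-free group $\Pic(A)/\Pic^0(A)$, and multiplication by $k$ on the divisible group $\Pic^0(A)$. Therefore $\mathcal{O}(D)\simeq[k]^*\mathcal{M}$ for some line bundle~$\mathcal{M}$.

The finite abelian group $A[k]$ acts by translation on $H^0(A,[k]^*\mathcal{M})$. The subspace of sections that vanish on $[k]^{-1}R$ is stable, so it is spanned by eigenvectors. It contains an equation of $D$, so one of these eigenvectors does not vanish at~$0$. The divisor of this eigenvector is invariant under $A[k]$. As $[k]$ is an \'etale Galois cover with group $A[k]$, it equals $[k]^*D'$ for a divisor~$D'$. Then $D'$ has level $m$, contains $R$ and avoids~$0$.
\end{proof}

\noindent
{\it Remark.} The decomposition into eigenvectors is classical. For polynomials it reads $f(t)=\sum_{i<k}t^if_i(t^k)$, and the drop in degree from $f$ to the $f_i$ is familiar from the use of Cartier operators in Christol's theorem \cite{Christol}.

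\subsection{The obstruction index}

Fix an irreducible subvariety $W$ of~$A$.

\begin{definition}
For $S\subset A$, let $\omega(S)$ be the least level of a divisor that contains $S$ and does not contain $W$, or $\infty$ if there is none.
\end{definition}

\noindent
The function $\omega$ is non-decreasing. Because $W$ is irreducible, it satisfies
\[
\omega(S\cup S')\leq\omega(S)+\omega(S').
\]
It is enough to bound it on finite sets.

\begin{lemma}\label{lem:finite}
Let $m\geq0$ be an integer. If $\omega(S')\leq m$ for every finite $S'\subset S$, then $\omega(S)\leq m+1$.
\end{lemma}

\begin{proof}
The space $H^0(A,\LL^{\otimes(m+1)})$ has finite dimension, so there is a finite $S'\subset S$ such that each of its elements that vanishes on $S'$ vanishes on~$S$. Let $D$ be a divisor of level $m$ that contains $S'$ and not~$W$. The bundle $\LL^{\otimes(m+1)}(-D)$ is algebraically equivalent to $\LL$, hence is a translate of $\LL$ (\cite{Mumford}, \S8, Theorem~1). It thus has a section whose divisor $D'$ does not contain~$W$. Now $D+D'$ is the divisor of a section of $\LL^{\otimes(m+1)}$ that vanishes on~$S'$. So it contains $S$, and it does not contain~$W$.
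\end{proof}

\subsection{An auxiliary variety and its stabilizer}\label{sec:setup}

From here to the end of Section~3, we fix an integer $\delta\geq1$ and assume that
\begin{center}
{\it $V$ is cut out in level $\delta$, $W\subset V$, and no torsion coset in $V$ contains $W$.}
\end{center}
Let $X$ be the intersection of all divisors of level at most $\delta$ that contain~$W$. It is the smallest variety cut out in level $\delta$ that contains $W$, so $W\subset X\subset V$. Put
\[
H:=\{P\in A : X+P\subset X\}=\bigcap_{x\in X}(X-x).
\]
By noetherianity, $X+P\subset X$ implies $X+P=X$. Thus $H$ is a closed subgroup, the stabilizer of~$X$. Directly from the definitions, we have:
\begin{equation}\label{eq:cut}
\text{if $Y$ is cut out in level $\delta$ and $W\not\subset Y$, then $\omega(Y)\leq\delta$.}
\end{equation}

\begin{lemma}\label{lem:stab}
{\rm (i)} If $P\in A\setminus H$, then $\omega(X+P)\leq\delta$.

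{\rm (ii)} If $a\in W_{\tors}$, then $\omega(a+H)\leq\delta$.
\end{lemma}

\begin{proof}
Both sets are cut out in level $\delta$, so we only have to see that they do not contain~$W$. If $W\subset X+P$, then $X\subset X+P$ by minimality of $X$, and $P\in H$. If $W\subset a+H$, then $W$ lies in the connected component of $a+H$ through~$a$. This is a torsion coset contained in $X\subset V$, contrary to our assumption.
\end{proof}

\section{Galois action on torsion points and divisors of small level}

The goal of this section is the inequality $\omega(W_{\tors})\leq\kappa\delta$. We treat the odd part and the $2$-primary part of the torsion in one lemma each.

\subsection{Serre's homotheties}

The following is our only arithmetic input.

\begin{theorem}[Serre]\label{thm:serre}
There is an integer $c\geq1$, depending on $A$ and $K$, such that for every $u\in\widehat{\ZZ}^{\times}=\prod_\ell\ZZ_\ell^\times$, some element of $G_K$ acts on $A_{\tors}$ as multiplication by~$u^c$.
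\end{theorem}

\noindent
See \cite{Wintenberger}, Th\'eor\`eme~3, and \cite{Serre}. In \cite{GM} this is stated for each finite group $A[l]$ separately. Since $G_K$ is compact, the two forms are equivalent, with the same~$c$. We set
\[
k:=2^c,\qquad e:=c+1,\qquad N:=k^{2g}-1\geq3.
\]

Write $x_2$ for the $2$-primary component of $x\in A_{\tors}$. Taking $u$ equal to $1$ at the prime $2$ and to $2$ at every odd prime, we get $\sigma\in G_K$ such that
\begin{equation}\label{eq:sigma}
\sigma x=k(x-x_2)+x_2\qquad(x\in A_{\tors}).
\end{equation}
Being a homothety, $\sigma$ preserves $H_{\tors}$, and so $\sigma H=H$ by density. Next, for $s\geq e$, the integer $1+2^s$ lies in $1+4c\ZZ_2=(1+4\ZZ_2)^c$. So there is $\tau_s\in G_K$ such that
\begin{equation}\label{eq:tau}
\tau_sx=x+2^sx_2\qquad(x\in A_{\tors}).
\end{equation}

The abelian variety $A/H$ has dimension at most~$g$. There are thus at most $N$ distinct translates $X+P$ with $kP\in H$ and $P\notin H$. By Lemma~\ref{lem:stab}(i), we can fix a divisor $E$ of level at most $N\delta$, not containing $W$, such that
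\begin{equation}\label{eq:E}
X+P\subset E\quad\text{whenever $kP\in H$ and $P\notin H$.}
\end{equation}
It remains to cover $W_{\tors}\setminus E$. We sort its points by means of the subgroups
\[
\Gamma_r:=\{x\in A_{\tors} : 2^rx_2\in H\}\qquad(r\geq0),
\]
which increase with $r$ and have union $A_{\tors}$. Note that translating $V$, $W$, $X$ and $E$ by one torsion point preserves all our assumptions, and changes neither $H$ nor the~$\Gamma_r$.

\subsection{The odd part}

We first deal with a single coset of~$\Gamma_0$.

\begin{lemma}\label{lem:odd}
If a finite set $S\subset W_{\tors}\setminus E$ lies in a coset of $\Gamma_0$, then $\omega(S)\leq N\delta$.
\end{lemma}

\begin{proof}
We may assume that $S$ is not empty and, after a translation, that $0\in S\subset\Gamma_0$. In particular $0\in W\setminus E$. The set $R:=(S\setminus H)+H$ is closed and does not contain~$0$. We claim that
\begin{equation}\label{eq:claim}
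[k]^{-1}(\sigma R)\subset R\cup E.
\end{equation}
Indeed, let $kz\in\sigma R$. There is $x\in S\setminus H$ with $kz\in\sigma x+H$, and $\sigma x+H=kx+H$ by \eqref{eq:sigma}, because $x_2\in H$. So $P:=z-x$ satisfies $kP\in H$. If $P\in H$, then $z\in R$. Otherwise $z\in X+P\subset E$ by \eqref{eq:E}.

Among the divisors that contain $R$ and avoid $0$, choose $D$ of least level~$\nu$. The divisor $D+E$ has level at most $\nu+N\delta$, avoids $0$, and contains $[k]^{-1}(\sigma R)$ by \eqref{eq:claim}. Lemma~\ref{lem:descent} gives a divisor $D'$ of level $\lceil(\nu+N\delta)/k^2\rceil$ that contains $\sigma R$ and avoids~$0$. Then $\sigma^{-1}D'$ contains $R$ and avoids~$0$. Since $\nu$ is minimal and $k^2\geq4$,
\[
\nu\leq\Big\lceil\frac{\nu+N\delta}{k^2}\Big\rceil\leq\frac{\nu+N\delta+3}{4},
\qquad\text{whence}\qquad\nu\leq\frac{N\delta}{3}+1.
\]
As $0\in W$, we have $W\not\subset D$, so $\omega(R)\leq\nu$. Finally $S\subset R\cup H$, and Lemma~\ref{lem:stab}(ii) yields
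\[
\omega(S)\leq\nu+\delta\leq(N/3+2)\,\delta\leq N\delta.\qedhere
\]
\end{proof}

\subsection{The $2$-primary part}

For $r\geq e$, a conjugate of $X$ is enough to separate one coset of $\Gamma_r$ from a point in another.

\begin{lemma}\label{lem:even}
Let $r\geq e$ and $a\in A_{\tors}$. If some point $x\in W_{\tors}\setminus E$ lies outside $a+\Gamma_r$, then $\omega\big(W\cap(a+\Gamma_r)\big)\leq\delta$.
\end{lemma}

\begin{proof}
After a translation, we may assume that $a=0$. Since $x\notin\Gamma_r$, the order of $x_2$ modulo $H$ is $2^{s+1}$ for some $s\geq r$. The point $P:=2^sx_2$ has order $2$ modulo $H$, and $k$ is even, so $X-P\subset E$ by \eqref{eq:E}. As $x\notin E$, formula \eqref{eq:tau} gives
\[
\tau_sx=x+P\notin X.
\]
On the other hand, every $y\in W\cap\Gamma_r$ satisfies $\tau_sy=y+2^sy_2\in X+H=X$. So $\tau_s^{-1}X$ contains $W\cap\Gamma_r$ but not the point $x$ of~$W$. This variety is cut out in level $\delta$, and \eqref{eq:cut} applies.
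\end{proof}

\subsection{A divisor through the torsion of $W$}

We now put the two lemmas together.

\begin{proposition}\label{prop:key}
Under the assumptions of \S\ref{sec:setup}, a divisor of level at most $\kappa\delta$ contains $W_{\tors}$ and does not contain~$W$.
\end{proposition}

\begin{proof}
Let $S\subset W_{\tors}\setminus E$ be finite, and let $r\geq e$ be minimal such that $S$ lies in a single coset of~$\Gamma_r$. The map $x\mapsto2^{r-e}x_2$ embeds $\Gamma_r/\Gamma_{r-e}$ in $(A/H)[2^e]$. So the cosets of $\Gamma_{r-e}$ divide $S$ into at most $4^{ge}$ pieces.

Each piece $S'$ satisfies $\omega(S')\leq N\delta$. For $r=e$, this is Lemma~\ref{lem:odd}. For $r>e$, the piece lies in a coset of $\Gamma_{r-1}$, which by minimality of $r$ misses a point of~$S$; Lemma~\ref{lem:even} then gives $\omega(S')\leq\delta$.

Hence $\omega(S)\leq4^{ge}N\delta$. We apply Lemma~\ref{lem:finite} to $W_{\tors}\setminus E$ and add the divisor~$E$. Since $N+1=4^{gc}\leq4^{ge}$, we find
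\[
\omega(W_{\tors})\leq4^{ge}N\delta+1+N\delta\leq4^{ge}(N+1)\,\delta=\kappa\delta.\qedhere
\]
\end{proof}

\section{Counting the torsion cosets}

\subsection{A weighted inequality}

All the announced bounds are special cases of the following one, in which the sum is not assumed to be finite.

\begin{theorem}\label{thm:weighted}
Let $V\subset A$ be cut out in level $\delta\geq1$, and put $\theta:=\kappa\delta$. For every irreducible subvariety $W$ of $A$,
\[
\sum_{B\subset W}\deg(B)\,\theta^{\dim(B)}\leq\deg(W)\,\theta^{\dim(W)},
\]
where $B$ runs over the maximal torsion cosets of $V$ that are contained in~$W$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim(W)$. If $W$ lies in a torsion coset contained in $V$, maximality forces any $B$ in the sum to equal $W$, and the inequality holds.

Otherwise, there is a divisor $D$ of level at most $\theta$ that contains $W\cap V_{\tors}$ but not~$W$. This is Proposition~\ref{prop:key} if $W\subset V$, and if $W\not\subset V$ we take one of the divisors that cut out~$V$. Torsion points are dense in each $B$ of the sum, so $B$ lies in one of the components $W_1,\ldots,W_t$ of $W\cap D$. If $W$ is a point, then $W\cap D$ is empty and so is the sum. If not, the induction hypothesis and \eqref{eq:bezout} bound the sum by
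\[
\sum_{i=1}^t\deg(W_i)\,\theta^{\dim(W)-1}\leq\deg(W)\,\theta^{\dim(W)}.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

It only remains to choose $W$ and~$\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cones}, we can apply Theorem~\ref{thm:weighted} with $\delta=\delta(V)$ and $W=A$. Each term of the sum is at least $1$, so $V$ has finitely many maximal torsion cosets. Every torsion point of $V$ lies in one of them, so they are the irreducible components of $\overline{V_{\tors}}$. Keeping those of dimension $j$, we get
\[
\deg(V^j_{\tors})\,\big(\kappa\delta(V)\big)^j\leq\deg(A)\,\big(\kappa\delta(V)\big)^g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We use Lemma~\ref{lem:cones} and Theorem~\ref{thm:weighted} again. For the first bound, take $\delta=\deg(V)$ and $W=A$. For the second, take $V=W=C$ and $\delta=\deg(C)$; the maximal torsion cosets of $C$ are its torsion points.
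\end{proof}

\end{document}
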